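\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\po}{\pi_{\rm out}}
\newcommand{\pin}{\pi_{\rm in}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Fermionic Love numbers of higher-dimensional rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the static fermionic tidal Love numbers (TLNs) of higher-dimensional black holes from spherical symmetry to arbitrary rotation. In Kerr-Schild coordinates the static massless Dirac equation reduces, for every dimension $D\geq4$ and all rotation parameters, to a finite radial system with explicit coefficients. We show that the TLNs are fixed by the particle flux through the horizon, and hence are non-zero for every mode of every non-extremal Myers-Perry black hole. Their magnitude is at least $4^{-(2l+D-3)/(2\kappa r_+)}$, where $\kappa$ is the surface gravity, with equality in the absence of rotation. At extremality they survive whenever $\sum_i m_i\Omega_i+e\Phi_H\neq0$. In five dimensions we obtain the response in closed form for two arbitrary spins. For Reissner-Nordstr\"om black holes we obtain it to first order in the rotation for every $D$. In contrast to the spherical and four-dimensional cases, the response acquires an imaginary part, which can run logarithmically.
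\end{abstract}

\section{Introduction}
\label{sec:intro}

A compact object placed in an external field develops multipole moments, and the coefficients of this linear response are its tidal Love numbers (TLNs)~\cite{Love,Binnington,Review}. For neutral bosonic fields the static TLNs of four-dimensional black holes in general relativity are zero. In higher dimensions they can be finite or run logarithmically~\cite{Kol,Hui}. On rotating Myers-Perry backgrounds the bosonic response is known exactly for $D=5$~\cite{Charalambous,Rodriguez,Yu}. For general $D$, the scalar running has recently been computed, together with several approximations to the scalar TLNs~\cite{Deshpande}.

Fermions behave differently. Chakraborty, Heidmann and Pani found a real, non-zero static response for the Kerr black hole~\cite{CHP}, and the calculation has been extended to Reissner-Nordstr\"om (RN)~\cite{PangRN} and Kerr-Newman~\cite{Tang} black holes. For static spherical metrics in four dimensions the response is given by a quadrature, and it vanishes exactly when the horizon is degenerate~\cite{PangExt}. In higher dimensions, Pang, Tian, Zhang and Jiang obtained for a neutral fermion on the RN background~\cite{PangD}
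\begin{equation}
\F_{\pm\frac12 lm}=\pm\F_0,\qquad
\F_0=\left[\frac{1-(r_-/r_+)^{D-3}}{4}\right]^{\frac{2l}{D-3}+1}.
\label{eq:F0}
\end{equation}
Two questions were left open in these works: the response of rotating black holes in $D>4$~\cite{PangD}, and the criterion for vanishing TLNs once the black hole rotates~\cite{PangExt}.

In this paper we address both. For arbitrary dimension and rotation we express the TLNs through a convergent series and prove that they never vanish for a non-extremal black hole, Eq.~\eqref{eq:flux}. We also prove the lower bounds \eqref{eq:bound} and \eqref{eq:boundMP}, the first of which is saturated by Eq.~\eqref{eq:F0}. For $D\geq5$ these results hold for charged fermions as well. We then solve the five-dimensional Myers-Perry problem exactly, Eq.~\eqref{eq:F5}, and find the correction to Eq.~\eqref{eq:F0} linear in the spins for every $D$, Eq.~\eqref{eq:Fslow}. To our knowledge no fermionic TLN has previously been computed for a rotating black hole in $D>4$. The separability of the Dirac equation on these backgrounds is known~\cite{Oota,Wu,Cariglia}, but in general it leaves the separation constants to be determined by coupled angular equations. We use a different reduction, in which the static angular problem is an explicit finite matrix and no rotation parameters need to be distinct.

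Section~\ref{sec:dirac} introduces the background and separates the variables. Section~\ref{sec:love} solves the radial equation and extracts the TLNs, and Section~\ref{sec:discussion} discusses the results. The appendices contain the proof of the separation and the analysis of extremal horizons.

The signature is mostly plus, and we write $d=D-1$.

\section{The Dirac equation for $D$-dimensional rotating black holes}
\label{sec:dirac}

We consider a massless test spinor of charge $e$,
\begin{equation}
\gamma^\mu(\nabla_\mu-\ii eA_\mu)\psi=0,\qquad \{\gamma^a,\gamma^b\}=2\eta^{ab},
\label{eq:dirac}
\end{equation}
with $\gamma^0$ anti-Hermitian and the spatial $\gamma^k$ Hermitian. Static means $\partial_t\psi=0$.

\subsection{The metric}

Let $a_i$, $i=1,\dots,\lfloor d/2\rfloor$, be the rotation parameters. We collect them in the antisymmetric $d\times d$ matrix $\ba$ that acts on $x_{2i-1}+\ii x_{2i}$ as multiplication by $\ii a_i$, and annihilates $x_d$ when $d$ is odd. Spheroidal coordinates $(r,n)$, with $n$ a unit vector, are defined by
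\begin{equation}
x=(r+\ba)\,n .
\end{equation}
We shall also use
\begin{equation}
C=(r+\ba)(r-\ba)^{-1},\qquad \tilde n=Cn,\qquad p(r)=\prod_i\Bigl(1+\frac{a_i^2}{r^2}\Bigr).
\end{equation}
The matrix $C$ is orthogonal, and $1+C=2r(r-\ba)^{-1}$. The Jacobian of $(r,n)\mapsto x$ is
\begin{equation}
J=\det(r+\ba)\;n\cdot(r+\ba)^{-1}n=\tfrac12\,r^{D-2}p\,(1+n\cdot\tilde n).
\label{eq:J}
\end{equation}
The background has the Kerr-Schild form
\begin{equation}
\dd s^2=-\dd t^2+\dd x\cdot\dd x+\frac{h}{J}\,k^2,\qquad k=\dd t+n\cdot\dd x,\qquad eA=-\frac{g\,r}{J}\,k,
\label{eq:metric}
\end{equation}
where $h=2Mr-Q^2r^{4-D}$, and $g$ is proportional to the product of the charges of the fermion and the black hole. Its blackening factor is
\begin{equation}
f=p-\frac{h}{r^{D-2}}=p-\frac{2M}{r^{D-3}}+\frac{Q^2}{r^{2(D-3)}} .
\end{equation}

For $Q=0$ this is the general Myers-Perry solution~\cite{MP}, on which $A$ is a test Maxwell field. For $\ba=0$ it is the RN solution, and for $D=4$ it is the Kerr-Newman solution. When $D>4$ and both $Q$ and $\ba$ are non-zero, it solves the Einstein-Maxwell equations to first order in $\ba$~\cite{Aliev}. We treat $g$ as a free real parameter for $D\geq5$. For $D=4$ we set $g=0$, since there the Coulomb term would change the exponents at infinity.

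The horizon is at the largest root $r_+$ of $f$, which we assume to be positive. Its surface gravity, angular velocities and electric potential are given by
\begin{equation}
\kappa=\frac{f'(r_+)}{2p(r_+)},\qquad \Omega_i=\frac{a_i}{r_+^2+a_i^2},\qquad e\Phi_H=\frac{g}{r_+^{D-3}p(r_+)} .
\end{equation}
We use the tetrad $e_a=\partial_a-\frac{h}{2J}k_ak^\mu\partial_\mu$. It is smooth across the future horizon, so a spinor is regular there when its components are.

\subsection{The gamma matrices and variable separation}

The matrices $\alpha_k=-\gamma^0\gamma^k$ are Hermitian and obey $\{\alpha_j,\alpha_k\}=2\delta_{jk}$. For a spatial vector $u$ we write $\slashed u=\alpha_ku_k$. Define
\begin{equation}
\po=\frac{1+\slashed n}{2},\quad \pin=\frac{1-\slashed n}{2},\quad
\sigma_i=\alpha_{2i}\alpha_{2i-1},\quad
E(r)=\prod_i\Bigl(1+\frac{a_i}{r}\sigma_i\Bigr).
\end{equation}
The $\sigma_i$ commute and square to $-1$. Hence $E^\dagger E=p$, and $E\slashed uE^{-1}=\alpha_k(Cu)_k$. Rotations in the $i$-th plane are generated by $\mathcal J_i=\partial_{\phi_i}-\frac12\sigma_i$, with eigenvalues $\ii m_i$.

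As angular functions we take the monogenic polynomials~\cite{DSS}. For $l=\frac12,\frac32,\dots$, let $\mathcal M_l$ be the space of spinor-valued polynomials $\chi(y)$ on $\mathbb R^d$ that are homogeneous of degree $l-\frac12$ and satisfy $\alpha_k\partial_{y_k}\chi=0$. We evaluate them at $y=n$. The square-integrable spinor fields on the unit sphere form the orthogonal sum $\bigoplus_l(\mathcal M_l\oplus\slashed n\mathcal M_l)$~\cite{DSS}. We denote the inner product by $\langle\cdot,\cdot\rangle$, and the finite-dimensional subspace of $\mathcal M_l$ with fixed $m_i$ by $\mathcal M_{lm}$.

The role of the Dirac operator on the sphere is now played by
\begin{equation}
\hat W=-\frac14\sum_k\bigl[\slashed y,\{\alpha_k,E\}\bigr]\partial_{y_k}+\frac{D-2}{2}E+rE' ,
\label{eq:What}
\end{equation}
which involves only derivatives tangent to the sphere. Appendix~\ref{app:angular} shows that $\hat W$ anticommutes with $\slashed n$ and maps each $\mathcal M_{lm}$ to itself. Its restriction $W(r)$ to that space is
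\begin{equation}
\langle\chi',W\chi\rangle=\frac{2\lambda-1}{4}\langle\chi',E\chi\rangle+\frac{2\lambda+1}{4}\langle\slashed n\chi',E\slashed n\chi\rangle,
\qquad \lambda=l+\frac{D-3}{2}.
\label{eq:W}
\end{equation}
Thus $W$ is a polynomial in $1/r$ with constant term $\lambda$. Since $E/\sqrt p$ and $\slashed n$ are unitary, its operator norm satisfies
\begin{equation}
\|W(r)\|\leq\lambda\sqrt{p(r)} .
\label{eq:Wnorm}
\end{equation}

The two projections $\po\psi$ and $\pin E^\dagger\psi$ determine $\psi$, and the separation ansatz is
\begin{equation}
\po\psi=\frac{\po R_-(r)}{r^{(D-2)/2}\sqrt f},\qquad
\pin E^\dagger\psi=\frac{\pin R_+(r)}{r^{(D-2)/2}},\qquad R_\pm(r)\in\mathcal M_{lm}.
\label{eq:ansatz}
\end{equation}
By the orthogonal decomposition above, every static spinor field is a sum of such modes.

\section{The radial equation and the static fermionic TLNs}
\label{sec:love}

With the ansatz~\eqref{eq:ansatz}, the static Dirac equation is equivalent to (see Appendix~\ref{app:separation} for the proof)
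\begin{equation}
fR_-'+2\ii KR_-=\frac{\sqrt f}{r}\,WR_+,\qquad
fR_+'=\frac{\sqrt f}{r}\,W^\dagger R_- ,
\label{eq:radial}
\end{equation}
where
\begin{equation}
K(r)=p\sum_i\frac{a_im_i}{r^2+a_i^2}+\frac{g}{r^{D-3}},\qquad
K(r_+)=p(r_+)\Bigl(\sum_im_i\Omega_i+e\Phi_H\Bigr).
\end{equation}
For $\ba=0$ and $g=0$ this is the static system of Ref.~\cite{PangD}, up to the sign of $R_-$. Since $K$ is real, the quantity
\begin{equation}
\mathcal N=\|R_+\|^2-\|R_-\|^2
\end{equation}
is independent of $r$. It is twice the particle flux into the black hole.

\subsection{Arbitrary dimension and rotation}
\label{sec:general}

Let $\kappa>0$, and define
\begin{equation}
\Theta(r)=-2\int_r^\infty\frac{K}{f}\,\dd r,\qquad V=\frac{\ee^{\ii\Theta}W}{r\sqrt f}.
\end{equation}
Eqs.~\eqref{eq:radial} become $(\ee^{\ii\Theta}R_-)'=VR_+$ and $R_+'=V^\dagger\ee^{\ii\Theta}R_-$. Because $V$ is integrable at $r_+$, both $R_+$ and $\ee^{\ii\Theta}R_-$ have limits there. Regularity requires $R_+$ and $R_-/\sqrt f$ to be finite, which holds exactly when the second limit is zero.\footnote{For the pair $(R_+,R_-/\sqrt f)$ the horizon is a regular singular point with exponents $0$ and $-\frac12-2\ii K(r_+)/f'(r_+)$. The bounded solutions are therefore analytic.} The regular solutions are thus labelled by $\chi=R_+(r_+)$, and they have $\mathcal N=\|\chi\|^2$. Iteration gives
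\begin{equation}
R_+(r)=\sum_{k=0}^\infty\ \int\limits_{r_+<r_{2k}<\dots<r_1<r}\!\!\dd^{2k}r\;V^\dagger(r_1)V(r_2)\cdots V^\dagger(r_{2k-1})V(r_{2k})\,\chi .
\label{eq:series}
\end{equation}
The $k$-th term is bounded by $\|\chi\|(\int_{r_+}^r\|V\|)^{2k}/(2k)!$. The series therefore converges absolutely for all values of the spins, and
\begin{equation}
\|R_+(r)\|\leq\|\chi\|\cosh\int_{r_+}^r\|V\|\,\dd r .
\label{eq:cosh}
\end{equation}

Since $K=O(r^{-2})$, infinity is a regular singular point with exponents $\pm\lambda$. As in Refs.~\cite{Kol,CHP}, we separate source from response by continuing in $l$. Concretely, we replace $W$ by $W+\epsilon$ and $\lambda$ by $\lambda+\epsilon$, with $\epsilon$ small and real, which preserves the conservation of $\mathcal N$. For $\epsilon\neq0$ the regular solution has the unique expansion
\begin{equation}
R_\pm=r^\lambda\left[(1+\cdots)\pm\Bigl(\frac{r_+}{r}\Bigr)^{2\lambda}(1+\cdots)\,\F\right]\mathcal E ,
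\label{eq:expansion}
\end{equation}
where the dots are matrix power series in $1/r$. The tidal amplitude is
\begin{equation}
\mathcal E=\mathcal A\chi=\lim_{r\to\infty}r^{-\lambda}R_+(r).
\end{equation}
The matrix $\mathcal A$ is invertible: if $\mathcal A\chi=0$ the solution decays, so $\mathcal N=0$ and $\chi=0$. Eq.~\eqref{eq:expansion} therefore defines a response matrix $\F$ on $\mathcal M_{lm}$. In the notation of Refs.~\cite{CHP,PangD}, $\F_{\pm\frac12lm}=\pm\F$. Following those works, we call the eigenvalues of $\re\F=\frac12(\F+\F^\dagger)$ the TLNs.

Now insert Eq.~\eqref{eq:expansion} into $\mathcal N$. For $2\lambda\notin\mathbb Z$, the only term independent of $r$ is the leading cross term between the two series. Hence $\|\chi\|^2=4r_+^{2\lambda}\langle\mathcal E,\re\F\,\mathcal E\rangle$, that is,
\begin{equation}
\boxed{\ \re\F=\frac{1}{4r_+^{2\lambda}}\bigl(\mathcal A\mathcal A^\dagger\bigr)^{-1}>0\ }
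\label{eq:flux}
\end{equation}
Up to normalization, $\mathcal A$ is the conserved pairing of the regular solutions with the decaying ones. Both are analytic at $\epsilon=0$, since the recursion for the decaying series has no vanishing denominator. Eq.~\eqref{eq:flux} therefore holds at the physical value of $l$. We conclude that \emph{no static fermionic TLN of a non-extremal black hole \eqref{eq:metric} vanishes, whatever the dimension, the rotation and the mode}. Moreover, the TLNs depend only on the leading asymptotics of the solution, so they are free of the ambiguity between source and response.

The anti-Hermitian part of $\F$ can be singular. At $\epsilon=0$ the number $2\lambda$ is an integer, and one denominator in the recursion for the growing series vanishes. Hence
\begin{equation}
\F=-\frac{\mathcal B}{2\epsilon}+O(1),\qquad \mathcal B^\dagger=-\mathcal B .
\label{eq:running}
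\end{equation}
In the full solution this pole cancels against the one in the growing series. It leaves a term $\mathcal B\ln(r/r_+)$ in the coefficient of $(r_+/r)^{2\lambda}$, so $\mathcal B$ is the coefficient of the logarithmic running.

The positivity in Eq.~\eqref{eq:flux} can be made quantitative, in the spirit of Visser's bounds on transmission coefficients~\cite{Visser}. Let
\begin{equation}
I=\int_{r_+}^\infty\frac{\dd r}{r}\left(\sqrt{\frac pf}-1\right).
\end{equation}
Eqs.~\eqref{eq:Wnorm} and~\eqref{eq:cosh} give $\|\mathcal A\|\leq\frac12r_+^{-\lambda}\ee^{\lambda I}$, and so
\begin{equation}
\re\F\geq\ee^{-(2l+D-3)I}.
\label{eq:bound}
\end{equation}
The integral $I$ depends neither on the mode nor on $g$. For $\ba=0$ and $g=0$ the series~\eqref{eq:series} sums to the hyperbolic cosine in Eq.~\eqref{eq:cosh}. The bound is then an equality and reproduces Eq.~\eqref{eq:F0}. In particular, on an RN black hole with $D\geq5$ the TLN of a charged fermion is never smaller than that of a neutral one.

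For Myers-Perry black holes the integral can be estimated in closed form. Here $f/p=1-1/Y$ with $Y=r^{D-3}p/(2M)$ and $Y(r_+)=1$. The logarithmic derivative
\begin{equation}
\frac{\dd\ln Y}{\dd\ln r}=D-3-2\sum_i\frac{a_i^2}{r^2+a_i^2}
\end{equation}
is non-decreasing and equals $2\kappa r_+$ at the horizon. Hence $Y\geq(r/r_+)^{2\kappa r_+}$, and
\begin{equation*}
I\leq\int_0^\infty\Bigl[\bigl(1-\ee^{-2\kappa r_+w}\bigr)^{-1/2}-1\Bigr]\dd w=\frac{\ln4}{2\kappa r_+}.
\end{equation*}
This proves
\begin{equation}
\boxed{\ \re\F\geq4^{-\frac{2l+D-3}{2\kappa r_+}}\ }
\label{eq:boundMP}
\end{equation}
for all spins. Without rotation $2\kappa r_+=D-3$, and the right-hand side is the exact Schwarzschild value for a neutral fermion.

These bounds become trivial at extremality, but Eq.~\eqref{eq:flux} does not. Appendix~\ref{app:extremal} shows that for a double zero of $f$,
\begin{equation}
\sum_im_i\Omega_i+e\Phi_H\neq0\quad\Longrightarrow\quad\re\F>0 .
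\label{eq:criterion}
\end{equation}
If instead this combination vanishes and $W(r_+)$ is invertible, no regular solution carries any flux.

\subsection{The five-dimensional Myers-Perry black hole}
\label{sec:five}

When $W$ acts on a mode as a number, it is convenient to introduce $u_\pm=\ee^{\ii\Theta/2}(R_+\pm R_-)$ and $s=\int_{r_+}^r\dd r/(r\sqrt f)$. With a dot for $\dd/\dd s$, Eqs.~\eqref{eq:radial} read
\begin{equation}
\dot u_\pm=\pm(\re W)\,u_\pm+\ii\left(\frac{rK}{\sqrt f}\pm\im W\right)u_\mp .
\label{eq:u}
\end{equation}
By Eq.~\eqref{eq:expansion}, $\F$ is the coefficient of $(r_+/r)^{2\lambda}$ in $u_-/u_+$.

Take $D=5$ and $Q=0$, so that $\lambda=l+1$. The modes can be labelled by the eigenvalue $\tau=\pm1$ of $-\sigma_1\sigma_2$. We have $r^4f=(r^2-r_+^2)(r^2-r_-^2)$ with $r_+^2r_-^2=a_1^2a_2^2$, and we fix the sign of $r_-$ by $r_+r_-=\tau a_1a_2$. Then (see Appendix~\ref{app:angular})
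\begin{equation}
W=\lambda-\frac{\ii N}{r}+\frac{r_+r_-}{2r^2},\qquad K=\frac{Lr^2+r_+r_-N}{r^4},
\label{eq:W5}
\end{equation}
where $L=a_1m_1+a_2m_2+g$ and $N=\tau(a_1m_2+a_2m_1)$. Define
\begin{equation}
\delta_\pm=r_+\mp r_-=\sqrt{2M-(a_1\pm\tau a_2)^2},\qquad
P_\pm=\frac{L\pm N}{2\delta_\pm}=\frac{(a_1\pm\tau a_2)(m_1\pm\tau m_2)+g}{2\delta_\pm}.
\end{equation}

The terms in Eq.~\eqref{eq:W5} that are singular at $r=0$ can be removed exactly. With $A_\pm=r_+\cosh s\pm r_-\sinh s$ one has
\begin{equation*}
r^2=A_+A_-,\qquad r^2\sqrt f=\delta_+\delta_-\sinh s\cosh s,\qquad \frac{\dd}{\dd s}\ln\frac{A_+}{A_-}=\frac{2r_+r_-}{r^2}.
\end{equation*}
The factorization $r_+r_-\mp\delta_+\delta_-\sinh s\cosh s=A_\pm(r_-\cosh s\mp r_+\sinh s)$ then gives
\begin{equation}
\frac{rK}{\sqrt f}\mp\frac Nr=\left(\frac{A_+}{A_-}\right)^{\pm\frac12}\left[\frac{P_++P_-}{\sinh s}\mp\frac{P_+-P_-}{\cosh s}\right].
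\end{equation}
Substituting
\begin{equation}
u_\pm=\left(\frac{A_+}{A_-}\right)^{\pm\frac14}\ee^{\pm s/2}\,(\xi_+\pm\xi_-)
\label{eq:xi}
\end{equation}
in Eq.~\eqref{eq:u}, and writing $\nu=l+\frac12$, we obtain
\begin{equation}
\dot\xi_\pm=\pm\ii G\,\xi_\pm+(\nu\pm2\ii P_+)\,\xi_\mp,\qquad G=(P_++P_-)\coth s+(P_+-P_-)\tanh s .
\label{eq:xieq}
\end{equation}
This has the form of the Dirac equation on a BTZ black hole, and the factors $\ee^{\pm s/2}$ in Eq.~\eqref{eq:xi} are borrowed from its solution in Ref.~\cite{Iqbal}.\footnote{Cveti\v c and Larsen anticipated such a conformal structure for fields with spin on rotating backgrounds~\cite{Cvetic}.}

Put $\xi_+=(\sinh s)^{\ii(P_++P_-)}(\cosh s)^{\ii(P_+-P_-)}Z$. Eliminating $\xi_-$ gives $\ddot Z+2\ii G\dot Z=(\nu^2+4P_+^2)Z$, which is hypergeometric in $-\sinh^2s$. Regularity requires $\xi_-\to0$ at $s=0$, and selects
\begin{equation}
Z={}_2F_1\Bigl(\ii P_++\frac\nu2,\ \ii P_+-\frac\nu2;\ \frac12+\ii P_++\ii P_-;\ -\sinh^2s\Bigr).
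\end{equation}
For non-integer $\nu$, the connection formula at large $s$ yields, up to a common constant,
\begin{align}
\xi_+&=c(\nu)\Bigl(\frac{\ee^s}{2}\Bigr)^{\nu}(1+\cdots)+c(-\nu)\Bigl(\frac{\ee^s}{2}\Bigr)^{-\nu}(1+\cdots),\nonumber\\
\xi_-&=\frac{\nu-2\ii P_+}{\nu+2\ii P_+}\,c(\nu)\Bigl(\frac{\ee^s}{2}\Bigr)^{\nu}(1+\cdots)-c(-\nu)\Bigl(\frac{\ee^s}{2}\Bigr)^{-\nu}(1+\cdots),
\end{align}
where the second line follows from Eq.~\eqref{eq:xieq}, and
\begin{equation*}
c(\nu)=\frac{\Gamma(\nu)}{\Gamma(\frac\nu2+\ii P_+)\,\Gamma(\frac{1+\nu}2+\ii P_-)} .
\end{equation*}
At infinity $A_-/A_+\to\delta_+/\delta_-$ and $\ee^{2s}\to4r^2/(\delta_+\delta_-)$. Therefore
\begin{equation*}
r_+^{2\lambda}\F=\delta_+^{\nu+1}\delta_-^{\nu}\,\frac{\nu+2\ii P_+}{2\nu}\,\frac{c(-\nu)}{c(\nu)} .
\end{equation*}
In terms of $j_\pm=\frac14(2l\pm1)$, which are the two $SU(2)$ spins of the mode, the result is
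\begin{equation}
\boxed{\ \F=\frac{\Gamma(-l-\frac12)}{\Gamma(l+\frac32)}\prod_\pm\Bigl(\frac{\delta_\pm}{r_+}\Bigr)^{2j_\pm+1}\frac{\Gamma(1+j_\pm+\ii P_\pm)}{\Gamma(-j_\pm+\ii P_\pm)}\ }
\label{eq:F5}
\end{equation}

The reflection formula splits this into real and imaginary parts,
\begin{equation}
\F=\mathcal G\left[\cosh\pi(P_++P_-)-\ii\,\frac{\cos\pi\nu\,\sinh\pi(P_++P_-)+\sinh\pi(P_+-P_-)}{\sin\pi\nu}\right],
\label{eq:F5split}
\end{equation}
with
\begin{equation}
\mathcal G=\frac{1}{2\pi\,\Gamma(l+\frac32)^2}\prod_\pm\Bigl(\frac{\delta_\pm}{r_+}\Bigr)^{2j_\pm+1}\bigl|\Gamma(1+j_\pm+\ii P_\pm)\bigr|^2 .
\end{equation}
At half-integer $l$, the TLN and the running coefficient are
\begin{align}
\re\F&=\mathcal G\cosh\pi(P_++P_-),\label{eq:Re5}\\
\mathcal B&=\frac{2\ii}{\pi}\,\mathcal G\Bigl[\sinh\pi(P_++P_-)+(-1)^{l+\frac12}\sinh\pi(P_+-P_-)\Bigr].\label{eq:B5}
\end{align}
The TLN is finite and positive, in agreement with Eq.~\eqref{eq:flux}. Without rotation and charge it equals $4^{-l-1}$, which is the Schwarzschild case of Eq.~\eqref{eq:F0}. Exactly one of $j_\pm$ is an integer, and the response runs if and only if the corresponding $P_\pm$ is non-zero.

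As an example, take the lowest multipole $l=\frac12$ of a neutral fermion. Then $m_1=\tau m_2=\pm\frac12$ and $P_-=0$. The response is real and equals
\begin{equation}
\F=\frac{M\sqrt{2M-(a_1-\tau a_2)^2}}{4r_+^3}.
\end{equation}
In the extremal limit $\sqrt{2M}\to|a_1|+|a_2|$ with $a_1a_2\neq0$, it vanishes for one value of $\tau$ and stays finite for the other. The vanishing modes are those with $m_1\Omega_1+m_2\Omega_2=0$, consistently with Eq.~\eqref{eq:criterion}.

\subsection{Slowly rotating RN black holes in any dimension}
\label{sec:slow}

Now let $D$ and the non-extremal charge $q=Q/M$ be arbitrary, set $g=0$, and work to first order in $\ba$. Then $f$ is the RN blackening factor, and
\begin{equation}
K=\frac{L}{r^2},\qquad L=\sum_ia_im_i,\qquad W=\lambda-\frac{\ii N}{r}.
\end{equation}
By Eq.~\eqref{eq:W}, $N$ is a constant Hermitian matrix, which we diagonalize. Eq.~\eqref{eq:u} gives for $\zeta=u_-/u_+$
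\begin{equation}
\dot\zeta=-2\lambda\zeta+\frac{\ii}{r}\left[\Bigl(\frac L{\sqrt f}+N\Bigr)-\Bigl(\frac L{\sqrt f}-N\Bigr)\zeta^2\right],\qquad \zeta(0)=1 .
\end{equation}
At zeroth order $\zeta=\ee^{-2\lambda s}$. Integrating the first-order term and reading off the coefficient of $(r_+/r)^{2\lambda}$, we find
\begin{equation}
\F=\F_0\left[1+2\ii\int_0^\infty\frac{\dd s}{r}\Bigl(\frac{L}{\sqrt f}\sinh2\lambda s+N\cosh2\lambda s\Bigr)+O(\ba^2)\right].
\label{eq:Fslow}
\end{equation}
The integral is understood as the constant term in its expansion at large upper limit, or equivalently as its analytic continuation from $|2\lambda|<1$. The functions in it are
\begin{equation}
r=\varrho\,\ee^s(1+2\eta z+z^2)^{\frac1{D-3}},\qquad \sqrt f=\frac{1-z^2}{1+2\eta z+z^2},\qquad z=\ee^{-(D-3)s},
\end{equation}
with $\varrho^{D-3}=\frac14(r_+^{D-3}-r_-^{D-3})$ and $\eta=(1-q^2)^{-1/2}$. In this notation $\F_0=(\varrho/r_+)^{2\lambda}$. The first effect of rotation is thus purely imaginary.

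To locate the poles, expand
\begin{equation}
(1+2\eta z+z^2)^{-\frac1{D-3}}\left[\frac{1+2\eta z+z^2}{1-z^2}\,L+N\right]=\sum_{k\geq0}b_kz^k .
\end{equation}
The growing part of the integrand in Eq.~\eqref{eq:Fslow} is $\frac1{2\varrho}\sum_kb_k\ee^{[2\lambda-1-k(D-3)]s}$. A pole requires one of these exponents to vanish. At this order, therefore,
\begin{equation}
\mathcal B=\frac{\ii\,b_k}{\varrho}\,\F_0\qquad\text{if}\quad k=1+\frac{2l-1}{D-3}\in\mathbb Z,
\label{eq:Bslow}
\end{equation}
and $\mathcal B=0$ otherwise.

It remains to decide when $b_k\neq0$. We use the values of $N$ derived in Appendix~\ref{app:angular}.
\begin{itemize}
\item For $D=4$ one has $N=0$ and $k=2l$ is odd, so $b_k=0$.
\item For $l=\frac12$ one has $N=(D-4)L$, so $b_1=2\eta[(D-4)L-N]/(D-3)=0$.
\item For $D\geq5$, $l>\frac12$ and $\ba\neq0$, the pairs $(L,N)$ of the modes in $\mathcal M_l$ span $\mathbb R^2$. The coefficient of $N$ in $b_k$ is the Gegenbauer polynomial $(-1)^kC_k^{(1/(D-3))}(\eta)$, which has no zero for $\eta\geq1$. Hence $b_k\neq0$ for some mode.
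\end{itemize}
We conclude that \emph{at first order in the rotation, the multipole $l$ contains a running mode if and only if $D\geq5$ and $(2l-1)/(D-3)$ is a positive integer}.

Eq.~\eqref{eq:Fslow} can be checked in two cases. For $D=4$ the integral is $\frac{\pi L}{4\varrho}\tan\pi\lambda$, which vanishes at integer $\lambda$. This agrees with the real Kerr-Newman response~\cite{CHP,Tang}. For $D=5$ and $Q=0$ one has $r=r_+\cosh s$ and $\sqrt f=\tanh s$, so that
\begin{equation*}
\frac{\F}{\F_0}=1-\frac{\ii\pi}{r_+}\,\frac{L\cos\pi\nu+N}{\sin\pi\nu}+O(\ba^2).
\end{equation*}
This is the expansion of Eq.~\eqref{eq:F5split}.

\section{Discussion}
\label{sec:discussion}

We have extended the static fermionic response of higher-dimensional black holes to arbitrary rotation. The non-vanishing of the TLNs, previously found case by case from explicit solutions, follows from current conservation together with regularity at the horizon. For Myers-Perry black holes their size is bounded below in terms of the surface gravity alone. Under rotation, a degenerate horizon is no longer enough to make them vanish: the mode must also satisfy $\sum_im_i\Omega_i+e\Phi_H=0$. Extremal RN black holes meet this condition for neutral fermions, but not for charged ones.

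Eq.~\eqref{eq:flux} also bears on the meaning of these numbers. It is well known that the Dirac current always flows into the horizon~\cite{Unruh,CHP}. We find that $\re\F$ is precisely this flux per unit squared tidal amplitude, so it measures the absorption of particle number. This does not conflict with the vanishing energy flux noted in Ref.~\cite{CHP}, because a static mode carries no Killing energy. It explains why the product in the Kerr TLN also appears in Page's low-frequency absorption probability for neutrinos~\cite{Page}. The part of the response that carries no flux is the imaginary one. It is zero in the spherical and four-dimensional cases cited above, but not for rotating black holes in $D\geq5$.

Several problems remain. First, for $D\geq6$ and finite spins we have a convergent series and lower bounds, but no closed form. Second, when $\mathcal B\neq0$ the finite part of $\im\F$ depends on the subtraction scheme, and a matching to a worldline effective theory would be needed to turn it into a Wilson coefficient. Third, for $D>4$ our charged rotating backgrounds solve the field equations only to first order in the spins. It would be interesting to treat the exact charged rotating solutions of supergravity, as well as massive fermions.

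\appendix

\section{The Dirac equation in the Kerr-Schild background}
\label{app:separation}

In this appendix we derive Eqs.~\eqref{eq:radial}. We write $\slashed\partial=\alpha_k\partial_{x_k}$, $\Delta_0=r^{D-2}p$ and $\Delta=\Delta_0-h=r^{D-2}f$.

\paragraph{The Dirac operator.}
In any orthonormal frame, $\gamma^a\nabla_a$ is the sum of $\gamma^a(e_a+\frac12\nabla_\mu e_a^{\ \mu})$ and a term proportional to the three-form $\eta_{ab}\,e^a\wedge\dd e^b$. For $e^a=\dd x^a+\frac h{2J}k^ak$ this three-form vanishes. Indeed, its part linear in $h$ is $-\dd(\frac h{2J}k\wedge k)=0$, and each term of its quadratic part contains $k\wedge k$ or $k_ak^a$.

In the coordinates $(v=t+r,r,n)$ the volume element is $J\,\dd v\,\dd r\,\dd n$, the vector $k^\mu\partial_\mu$ equals $\partial_r$, and the components $k_a$ do not depend on $r$. Also $-\gamma^0\gamma^ak_a=2\po$. Multiplying Eq.~\eqref{eq:dirac} by $-\gamma^0$, we get for a static field
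\begin{equation}
\slashed\partial\psi=\frac1J\Bigl(h\,\partial_r+\frac{h'}2-2\ii gr\Bigr)\po\psi .
\label{eq:KS}
\end{equation}

\paragraph{Two identities.}
Let $c_k$ be the $k$-th column of $(r-\ba)^{-1}$. From $1+C=2r(r-\ba)^{-1}$ we have $\{\alpha_k,E\}=2r\slashed c_kE$ and $\{\alpha_k,E^\dagger\}=2rE^\dagger\slashed c_k$. With $S=\slashed n+\slashed{\tilde n}$, it follows that
\begin{align*}
[\slashed n,\{\alpha_k,E\}]\,E^{-1}&=2r(\slashed n\slashed c_k-\slashed c_k\slashed{\tilde n})=2r(S\slashed c_k-2c_k\cdot\tilde n),\\
[\slashed n,\{\alpha_k,E^\dagger\}]&=2rE^\dagger(\slashed{\tilde n}\slashed c_k-\slashed c_k\slashed n)=2rE^\dagger(S\slashed c_k-2c_k\cdot n).
\end{align*}
Regard $\psi$ as a function of $y$ through $x=(r+\ba)y$. The chain rule gives $\sum_kc_k\partial_{y_k}=\nabla_x$, and on $|y|=1$
\begin{equation*}
n\cdot\nabla_x=\partial_r,\qquad \tilde n\cdot\nabla_x=\partial_r+\sum_i\frac{2a_i}{r^2+a_i^2}\,\partial_{\phi_i}.
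\end{equation*}
We also need $E'E^{-1}=\frac{p'}{2p}-\sum_i\frac{a_i\sigma_i}{r^2+a_i^2}$. Let $\hat W^\dagger$ denote the operator~\eqref{eq:What} with $E$ replaced by $E^\dagger$. By Eq.~\eqref{eq:W}, it restricts to $W^\dagger$ on $\mathcal M_{lm}$. Substitution in Eq.~\eqref{eq:What} gives, for any static $\psi$,
\begin{align}
\hat WE^{-1}\psi&=r\Bigl(\partial_r+\frac{\Delta_0'}{2\Delta_0}+\sum_i\frac{2a_i\mathcal J_i}{r^2+a_i^2}\Bigr)\psi-\frac r2\,S\slashed\partial\psi,\label{eq:id1}\\
\hat W^\dagger\psi&=\Bigl(r\partial_r+\frac{D-2}{2}\Bigr)(E^\dagger\psi)-\frac r2\,E^\dagger S\slashed\partial\psi.\label{eq:id2}
\end{align}

\paragraph{The radial equation.}
Apply $\po$ to Eq.~\eqref{eq:id1} and $\pin$ to Eq.~\eqref{eq:id2}, and insert Eq.~\eqref{eq:KS}. From Eq.~\eqref{eq:J} and $E^\dagger\slashed{\tilde n}=\slashed nE^\dagger$ we have
\begin{equation*}
\tfrac12\po S\po=\frac J{\Delta_0}\,\po,\qquad \pin E^\dagger S\po=0 .
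\end{equation*}
The Jacobian therefore cancels. Since $\hat W$ and $\hat W^\dagger$ anticommute with $\slashed n$, we are left with
\begin{align}
\Bigl(\Delta\partial_r+\frac{\Delta'}2+2\ii r^{D-2}K\Bigr)\po\psi&=r^{D-3}\,\hat W\pin E^\dagger\psi,\nonumber\\
\Bigl(r\partial_r+\frac{D-2}2\Bigr)\pin E^\dagger\psi&=\hat W^\dagger\po\psi .
\label{eq:projected}
\end{align}
The ansatz~\eqref{eq:ansatz} turns these into Eqs.~\eqref{eq:radial}.

Nothing is lost in the projections. Suppose a spinor $\varphi$ has $\po\varphi=\pin E^\dagger\varphi=0$. Then $\slashed n\varphi=-\varphi$ and $\slashed{\tilde n}\varphi=\varphi$, so $S\varphi=0$. But $S$ is invertible, because $n+\tilde n=2r(r-\ba)^{-1}n\neq0$, and thus $\varphi=0$. Taking $\varphi=\psi$ and counting dimensions shows that the two projections parametrize $\psi$, smoothly for all $r>0$. Taking $\varphi$ to be $S$ times the difference of the two sides of Eq.~\eqref{eq:KS} shows that Eqs.~\eqref{eq:projected} imply the Dirac equation.

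Finally, $J\slashed\partial r=\frac12\Delta_0S$. The outward particle flux through a surface of constant $r$ is therefore
\begin{equation*}
\int\dd n\;\psi^\dagger\bigl(\tfrac12\Delta_0S-h\po\bigr)\psi=\int\dd n\,\bigl(\Delta|\po\psi|^2-r^{D-2}|\pin E^\dagger\psi|^2\bigr)=-\tfrac12\mathcal N .
\end{equation*}

\section{The angular operator}
\label{app:angular}

\paragraph{Invariant subspaces.}
Let $X=\slashed y$ and $\mathcal D=\alpha_k\partial_{y_k}$. The operators $X^2$, $\mathcal D^2$ and $\{\mathcal D,X\}=2y\cdot\partial_y+d$ are scalar, so they commute with $E$. Using $\sum_k\{\alpha_k,E\}\alpha_k=2dE+4rE'$, we can write Eq.~\eqref{eq:What} in two ways,
\begin{equation}
\hat W=\tfrac14\bigl[\{\mathcal D,E\},X\bigr]-\tfrac12E=\tfrac14\bigl[\mathcal D,\{X,E\}\bigr]-\tfrac12E .
\label{eq:twoforms}
\end{equation}
The two forms differ by $\frac14[E,\{\mathcal D,X\}]=0$. From $[\mathcal D,X^2]=2X$ and $[\mathcal D^2,X]=2\mathcal D$ we get
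\begin{equation*}
\{\hat W,X\}=\tfrac14\bigl[\{\mathcal D,E\},X^2\bigr]-\tfrac12\{E,X\}=0,\qquad
\{\hat W,\mathcal D\}=\tfrac14\bigl[\mathcal D^2,\{X,E\}\bigr]-\tfrac12\{E,\mathcal D\}=0 .
\end{equation*}
Moreover, $\hat W$ preserves the degree of a polynomial and commutes with the $\mathcal J_i$. Hence it preserves $\mathcal M_{lm}$. The same argument applies to $\hat W^\dagger$.

\paragraph{Matrix elements.}
Let $\chi,\chi'\in\mathcal M_l$ have degree $j=l-\frac12$. Then $\mathcal DX\chi=(2j+d)\chi=(2\lambda+1)\chi$, and Eq.~\eqref{eq:twoforms} gives
\begin{equation*}
4\hat W\chi=\mathcal DEX\chi+(2\lambda-1)E\chi-X\mathcal DE\chi .
\end{equation*}
The components of $X\chi'$ are harmonic of degree $j+1$, and those of $\mathcal DE\chi$ are harmonic of degree $j-1$. The last term is therefore orthogonal to $\chi'$. For the first term, let $\varphi=EX\chi$, which is harmonic of degree $j+1$. The divergence theorem on the unit ball, with $\mathcal D\chi'=0$, gives $\langle\slashed n\chi',\varphi\rangle=\langle\chi',\mathcal D\varphi\rangle/(2j+d)$. This proves Eq.~\eqref{eq:W}.

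\paragraph{Explicit values.}
Let $T$ be a product of distinct $\sigma_i$. Then $\frac14[\alpha_j,\{\alpha_k,T\}]$ equals $\alpha_j\alpha_kT$ if $j\neq k$ and neither $\alpha_j$ nor $\alpha_k$ occurs in $T$. Otherwise it is zero. For $D=4$ this gives $W=\lambda$.

For $D=5$ let $\tau=-\sigma_1\sigma_2$. It anticommutes with $\mathcal D$, so it preserves $\mathcal M_l$, and $\sigma_1=\tau\sigma_2$. The coefficient of $a_1/r$ in $\hat W$ is $-\tau\partial_{\phi_2}+\frac12\sigma_1=-\tau\mathcal J_2$. Likewise, that of $a_2/r$ is $-\tau\mathcal J_1$. The coefficient of $a_1a_2/r^2$ is $\frac12\tau$. This is Eq.~\eqref{eq:W5}, and it has the same form as the static massless case of the radial equation found by Wu~\cite{Wu}.

For general $D$, consider $\chi=(y_1+\ii y_2)^{l-\frac12}\chi_0$. Here $\chi_0$ is a constant spinor with $\sigma_1\chi_0=-\ii\chi_0$ and $\sigma_i\chi_0=-2\ii m_i\chi_0$ for $i>1$, where each $m_i=\pm\frac12$. This polynomial is monogenic and has $m_1=l$. In the $1/r$ term of $\hat W$, the derivative part multiplying $a_1$ annihilates $\chi$, while that multiplying $a_i$ with $i>1$ acts as $(l-\frac12)\sigma_i$. So $\chi$ is an eigenvector of $N$, with
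\begin{equation}
L=la_1+\sum_{i>1}a_im_i,\qquad N=\frac{D-4}{2}\,a_1+(2l+D-5)\sum_{i>1}a_im_i .
\end{equation}
For $l=\frac12$ every mode is of this form after reversing the orientation of the first plane if necessary, and $N=(D-4)L$.

Now let $D\geq5$ and, say, $a_1\neq0$. Averaging over the signs of the $m_i$ with $i>1$ gives the pair $a_1(l,\frac{D-4}2)$. Next use the second plane in place of the first, and subtract the modes with $m_1=\pm\frac12$. This gives the pair $a_1(1,2l+D-5)$. The determinant of the two pairs is $a_1^2(l-\frac12)(2l+D-4)$, so they span $\mathbb R^2$ when $l>\frac12$.

\section{The static fermionic response of extremal black holes}
\label{app:extremal}

Let $f$ have a double zero at $r_+$. Then $\sqrt f$ is smooth for $r\geq r_+$ and vanishes linearly at the horizon. As before, a solution is regular if $R_+$ and $R_-/\sqrt f$ are bounded. By Eqs.~\eqref{eq:radial}, $R_+'$ is then bounded too, so $R_+$ has a limit $\chi$ and $\mathcal N=\|\chi\|^2$.

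Suppose first that $K(r_+)\neq0$. We integrate $(\ee^{\ii\Theta}R_-)'=VR_+$ by parts, using $\ee^{\ii\Theta}=\frac f{2\ii K}(\ee^{\ii\Theta})'$. Near the horizon a regular solution then obeys
\begin{equation}
R_-=\frac{\sqrt f\,WR_+}{2\ii Kr}-\ee^{-\ii\Theta}\int_{r_+}^r\ee^{\ii\Theta}\left(\frac{\sqrt f\,WR_+}{2\ii Kr}\right)'\dd r .
\label{eq:parts}
\end{equation}
On an interval $(r_+,r_++\delta]$, the right-hand side divided by $\sqrt f$ is bounded by a constant times $\sup\|R_+\|+\delta\sup\|R_+'\|$. Insert Eq.~\eqref{eq:parts} and $R_+=\chi+\int_{r_+}^rR_+'$ into $R_+'=W^\dagger R_-/(r\sqrt f)$. The result is an inhomogeneous linear equation for the bounded function $R_+'$, whose linear part has norm $O(\delta)$. For small $\delta$ it has a unique solution, which is analytic in $\epsilon$. There is thus exactly one regular solution for each $\chi$. The derivation of Eq.~\eqref{eq:flux} now applies unchanged, which proves Eq.~\eqref{eq:criterion}.

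Suppose next that $K(r_+)=0$. For a regular solution $KR_-/f$ is bounded, and the first of Eqs.~\eqref{eq:radial} gives
\begin{equation}
R_-'=\frac{W(r_+)\chi}{r_+\sqrt f}+O(1).
\end{equation}
Since $1/\sqrt f$ is not integrable, $R_-$ can be bounded only if $W(r_+)\chi=0$. When $W(r_+)$ is invertible this forces $\chi=0$, and hence $\mathcal N=0$. Neutral fermions on extremal RN black holes have $K=0$ and $W=\lambda$, so they belong to this case, in agreement with Refs.~\cite{PangD,PangExt}.

\end{document}
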